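\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ch}{\mathcal{P}}
\newcommand{\cost}{\mathrm{cost}}

\title{Hardness Beyond $1+2/e$ for Generalized $k$-Median Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The approximation threshold of metric $k$-median was recently shown to be $1+2/e\approx 1.736$. This paper shows that the threshold does not carry over to its constrained generalizations. It is NP-hard to approximate the median objective within $7/4$ under a partition matroid and one further constraint. That constraint may be a knapsack constraint or, for clients with demands, a bound on the number of outliers, and the hardness survives a $1\%$ violation of it.

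For matroid median itself, we rule out a Lagrangian multiplier preserving $7/4$-approximation. Hence no rounding scheme that preserves the opening probabilities can reach $1+2/e$ under a matroid, whatever tractable relaxation it starts from. The reduction uses the matroid to make the algorithm choose between correlated facilities, which cover clients poorly, and independent ones, which are twice as expensive to make room for. Whether matroid median with no side constraint has an ordinary $(1+2/e+\eps)$-approximation remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

An instance of \emph{$k$-median} consists of facilities $F$, clients $C$, a metric $d$ on $F\cup C$ and an integer $k$. We must open a set $S$ of at most $k$ facilities so as to minimize $\sum_{j\in C}d(j,S)$. A reduction from maximum coverage shows that no ratio below $1+2/e$ is possible unless $P=NP$ \cite{Fei98,GK99,JMS02}. For more than two decades the algorithms stayed above this bound. They recently reached $2+\eps$ \cite{CGLSS25,BGH26}, then went below $2$ \cite{BCF26,BGH26b}, and a $(1+2/e+\eps)$-approximation is now known \cite{Ope26}.

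A parallel line of work replaces $|S|\le k$ by richer constraints. In \emph{matroid median}, $S$ must be independent in a matroid. Constant ratios are given in \cite{KKN15,CL12,Swa16}, and Krishnaswamy, Li, and Sandeep \cite{KLS18} obtain $7.081$ by iterative rounding. Their framework also handles knapsack median and $k$-median with outliers. Gupta, Moseley, and Zhou \cite{GMZ20} improve the ratios for these two problems, and treat both as cases of \emph{generalized $k$-median} (GKM), which has knapsack constraints on the facilities and coverage constraints on the clients.

These generalizations have needed new algorithms and larger constants. Yet the lower bound for matroid median, knapsack median and $k$-median with outliers is simply the $1+2/e$ inherited from $k$-median. At the other extreme, two arbitrary matroid constraints admit no finite ratio \cite{Swa16}. Now that $1+2/e$ is known to be the truth for $k$-median, it is natural to ask whether side constraints ever change the threshold without destroying approximability. We show that they do.

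\subsection{Matroid Median with a Side Constraint}

Each client $j$ has a demand $w_j\ge 0$. For a nonempty $S\subseteq F$ and an exponent $z>0$, let
\[\cost_z(S)=\sum_{j\in C}w_j\,d(j,S)^z,\qquad \cost(S)=\cost_1(S).\]
Thus $z=1$ is the median objective and $z=2$ is the means objective. All of our hard instances use the simplest kind of matroid: $F$ is partitioned into \emph{groups}, and $S$ is \emph{independent} if it has at most one facility in each group. We consider three additions to this problem.
\begin{itemize}
\item \emph{Opening costs.} Facility $i$ costs $f_i\ge 0$, as in \cite{Swa16}. A \emph{$(\rho_f,\rho_c)$-approximation} returns an independent $S$ with $f(S)+\cost(S)\le \rho_f f(S^*)+\rho_c\,\cost(S^*)$ for every independent $S^*$. It is \emph{Lagrangian multiplier preserving} (LMP) if $\rho_f=1$ \cite{JV01}.
\item \emph{One knapsack constraint.} The total weight of $S$ must be at most a budget $B$.
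\item \emph{Outliers.} Up to a given number of clients may be left out of the objective.
\end{itemize}
In the terms of \cite{GMZ20}, each group is a knapsack constraint. So the knapsack version is an instance of GKM in which every facility occurs in at most two knapsack constraints.

\subsection{Our Results}

Our main result is a gap for matroid median with opening costs.

\begin{thm}[Opening Costs]\label{thm_lmp}
Unless $P=NP$, matroid median has no polynomial time $(1.01,\,7/4)$-approximation. This holds for partition matroids, unit demands, distances in $\{0,1,2,3\}$, and a single nonzero opening cost.
\end{thm}

For comparison, suppose that the matroid is a cardinality bound and all opening costs are equal. Then running the algorithm of \cite{Ope26} for every $k$ gives a $(1,\,1+2/e+\eps)$-approximation.

A standard way to handle constraints is to round a relaxation so that each facility opens with probability equal to its fractional value $y_i$; see for example \cite{CL12} and the LMP algorithm of \cite{BGH26}. Theorem~\ref{thm_lmp} limits every method of this kind, including those based on LP or SDP hierarchies.

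\begin{cor}[Rounding Barrier]\label{cor_round}
Consider any relaxation of matroid median whose points have opening values $y$ and a connection cost $D$, and over which $\sum_i f_iy_i+D$ can be minimized in polynomial time for all $f\ge0$. Unless $RP=NP$, no polynomial time algorithm rounds each of its points to an independent $S$ with $\Pr[i\in S]\le 1.01\,y_i$ for all $i$ and $\E[\cost(S)]\le \frac74 D$.
\end{cor}

The same gap gives hardness in the ordinary sense as soon as there is one side constraint.

\begin{thm}[One Knapsack Constraint]\label{thm_knap}
It is NP-hard to approximate the median objective within $7/4$ under a partition matroid and one knapsack constraint with $0/1$ weights, even if the algorithm may use weight $1.01B$.
\end{thm}

\begin{thm}[Outliers]\label{thm_out}
It is NP-hard to approximate partition matroid median with demands and outliers within $7/4$, even if the algorithm may discard $1.01$ times the allowed number of clients.
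\end{thm}

The problem of Theorem~\ref{thm_knap} does have a constant-factor approximation with $1\%$ violation (Proposition~\ref{prop_upper}). Its threshold is therefore a finite constant strictly larger than that of $k$-median. To our knowledge, no such separation was known for GKM or for matroid median.

For exponent $z$, the reduction from maximum coverage gives hardness $\rho_z=1+(3^z-1)/e$. We go beyond this bound for the means objective too. For concave costs we need no side constraint at all.

\begin{thm}[Other Exponents]\label{thm_exp}
For each $z$ in the ranges below there is $c_z>0$ such that it is NP-hard to approximate $\cost_z$ within $\rho_z+c_z$:
\begin{enumerate}
\item for $0<z\le2$, under a partition matroid and one knapsack constraint;
\item for $0<z\le0.9$, under a partition matroid alone.
\end{enumerate}
\end{thm}

These results fall short of a full answer in three ways. We do not claim that $7/4$ is tight. The number of groups in our instances grows with the input, so we say nothing about GKM with a constant number of constraints. Finally, part (2) does not reach $z=1$: our argument needs $z\ln2>(3^z-1)/e$, and $\ln 2<2/e$.

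\subsection{Overview of Techniques}\label{sec_tech}

We combine two known constructions, neither of which gives hardness above $1+2/e$ alone.

\medskip\noindent\textbf{Coverage:} Facilities are sets and clients are elements. A client is at distance $1$ from the sets that contain it and at distance $3$ from the rest. The optimum covers every element once. An algorithm can do no better than to cover each element a Poisson number of times with mean $1$, so it pays $1+2/e$.

\medskip\noindent\textbf{Stars:} A star has a \emph{hub} at distance $1$ from many \emph{homes}, with a client at each home. Closing a home costs $1$ if the hub is open and $2$ otherwise. This is the example of \cite{JMS02} that gives the $k$-median LP a gap of $2$. It causes no hardness, because an algorithm can first pick the hubs and then close homes next to them.

\medskip\noindent\textbf{Linking them with the matroid:} We put each set of the coverage instance in a group with a home, so that opening the set closes that home. Sets are then cheap when their hub is open. We arrange that sets under the same hub compete for the same clients. To do so we nest one coverage instance inside another, in the spirit of the hardness proofs for group Steiner tree \cite{HK03} and multilevel facility location \cite{KS12}.

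The optimum uses only cheap sets and still covers every client. Suppose the algorithm opens as many sets as the optimum, and a $\beta$ fraction of them are cheap. Relative to the optimum, it pays $2-\beta$ in the stars. But the cheap sets come in bunches, so it misses a fraction
\[\exp\big(-(1-\beta)-(1-e^{-\beta})\big)=\tfrac1e\big(1+\beta^2/2+O(\beta^3)\big)\]
of the coverage clients. Give the stars a small weight $\phi$. Then the best $\beta$ is $O(\phi)$, and cheap sets save only $O(\phi^2)$. To first order in $\phi$, the algorithm pays ratio $2$ on the stars and $1+2/e$ on the rest.

The side constraint has one role: it stops the algorithm from opening extra sets. Without it, only the cost of closing homes can do that, and $\phi$ can no longer be small.

\subsection{Organization}

In \S\ref{sec_lc} we recall Feige's set systems and prove the coverage bound that we need. In \S\ref{sec_red} we build the instance and bound the cost of every independent set. We deduce Theorems~\ref{thm_lmp} and~\ref{thm_knap} and Corollary~\ref{cor_round} in \S\ref{sec_main}, Theorem~\ref{thm_out} in \S\ref{sec_out}, and Theorem~\ref{thm_exp} in \S\ref{sec_exp}. The constant-factor algorithm is in Appendix~\ref{app_upper}.

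\section{Set Systems from Label Cover}\label{sec_lc}

In this section we define the set system used at both levels of the reduction. We then show that, in the soundness case, weighted collections of its sets behave like independent random sets.

\subsection{Label Cover}

\begin{definition}[$K$-Partite Label Cover]
An instance has a vertex set $V=V_1\cup\dots\cup V_K$ with parts of equal size, and a multiset of edges $E\subseteq V_1\times\dots\times V_K$ in which all vertices have the same degree. Each vertex $v$ has a nonempty label set $\Lambda_v$. For each edge $h$ and $v\in h$ there is a map $\pi_{h,v}:\Lambda_v\to\Sigma$. A labeling \emph{strongly satisfies} $h$ if the labels of all $K$ vertices of $h$ have the same image. It \emph{weakly satisfies} $h$ if at least two of them do.
\end{definition}

The next theorem is Feige's multi-prover system. Vertices are questions, edges are random strings, and labels are answers.

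\begin{thm}[{\cite[\S2.3]{Fei98}}]\label{thm_feige}
For every $K\ge2$ and $\eta>0$, it is NP-hard to distinguish the following cases, on instances whose alphabets $\Lambda_v,\Sigma$ have size bounded in terms of $K$ and $\eta$.
\begin{itemize}
\item \emph{Yes:} some labeling strongly satisfies every edge.
\item \emph{No:} every labeling weakly satisfies at most an $\eta$ fraction of the edges.
\end{itemize}
\end{thm}

Let $N=|V|$. By regularity, for every $g:V\to\mathbb R$ and a uniformly random edge $h$,
\begin{equation}\label{eq_reg}
\E_h\Big[\frac1K\sum_{v\in h}g(v)\Big]=\frac1N\sum_{v\in V}g(v).
\end{equation}

A \emph{choice at $v$} is a pair $p=(v,a)$ with $a\in\Lambda_v$, and $\Ch$ is the set of all choices. The \emph{image} of $p$ on an edge $h\ni v$ is $\pi_{h,v}(a)$. The universe is $\Omega=E\times[K]^\Sigma$, with the uniform measure; it has polynomial size. For $p=(v,a)$ with $v\in V_i$, define
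\[S_p=\{(h,x)\in\Omega\mid v\in h,\ x(\pi_{h,v}(a))=i\}.\]

\begin{prop}\label{prop_cover}
If a labeling strongly satisfies every edge, then the sets of its $N$ choices cover $\Omega$.
\end{prop}
\begin{proof}
Let $(h,x)\in\Omega$, and let $\sigma$ be the common image on $h$. The choice at the vertex of $h$ in $V_{x(\sigma)}$ covers $(h,x)$.
\end{proof}

\subsection{A Poisson Bound}

The following lemma is a weighted form of Feige's soundness argument; see \cite{BFF21} for related bounds on concave coverage functions. It has a short list $A$ of special choices, which will be the open hubs. The remaining weight may be spread over arbitrarily many choices. We use the convention $e^{-\infty}=0$.

\begin{lem}[Poisson Bound]\label{lem_poisson}
For all $T\ge1$ and $\eps\in(0,1)$ there are $K,\eta$ such that the following holds on every No instance. Let $A\subseteq\Ch$ and $m:\Ch\to[0,\infty]$ satisfy $|A|+\sum_{p\notin A}m_p\le TN$. Put $t(\omega)=\sum_{p:\,\omega\in S_p}m_p$. Then
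\[\E_{\omega\in\Omega}\big[e^{-t(\omega)}\big]\ \ge\ \exp\Big(-\frac1N\sum_{p\in A}(1-e^{-m_p})-\frac1N\sum_{p\notin A}m_p\Big)-\eps.\]
\end{lem}
\begin{proof}
Choose $K\ge1+2/\eps$, and let $L=4KT/\eps$ and $\eta=\eps/(4K^2L^2)$. Define
\[(\mu_p,\zeta_p)=\begin{cases}(1,\ 1-e^{-m_p})&p\in A,\\ (m_p,\ m_p)&p\notin A.\end{cases}\]
In both cases $1-e^{-m_p}\le\zeta_p$. For an edge $h$, let $Z_h$ be $1/K$ times the sum of $\zeta_p$ over the choices at vertices of $h$. By \eqref{eq_reg} and Jensen's inequality, $\E_h[e^{-Z_h}]$ is at least the exponential in the statement.

\emph{Few collisions.} Call a vertex \emph{light} if its choices have total $\mu$-value at most $L$, and call an edge light if all its vertices are light. At most a $T/L$ fraction of vertices are not light. By \eqref{eq_reg}, at most a $KT/L=\eps/4$ fraction of edges are not light.

For a light edge $h$, let $X_h$ be the sum of $\mu_p\mu_q$ over all unordered pairs of choices $p,q$ that are at distinct vertices of $h$ and have the same image on $h$. Set $X_h=0$ for the other edges. Label the vertices independently at random, so that a light vertex takes each of its choices $p$ with probability at least $\mu_p/L$. Some pair of vertices of $h$ accounts for at least $X_h/K^2$, so $h$ is weakly satisfied with probability at least $X_h/(K^2L^2)$. Hence $\E_h[X_h]\le K^2L^2\eta=\eps/4$.

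\emph{One edge.} We claim that every light edge $h$ satisfies
\begin{equation}\label{eq_edge}
\E_x\big[e^{-t(h,x)}\big]\ge e^{-Z_h}-\frac1{K-1}-X_h.
\end{equation}
This is trivial if $X_h\ge1$. Otherwise no two choices of $A$ at distinct vertices of $h$ have the same image. Let $\Sigma_0$ be the set of images of the choices of $A$ on $h$. Each $\sigma\in\Sigma_0$ then arises from a unique vertex, its \emph{owner}. Split the choices at vertices of $h$ into three kinds:
\begin{enumerate}
\item the image is in $\Sigma_0$ and the choice is at the owner of that image;
\item the image is not in $\Sigma_0$;
\item the image is in $\Sigma_0$ and the choice is not at its owner.
\end{enumerate}
Write $t(h,x)=t_1+t_2+t_3$ accordingly, and let $Y_1,Y_2$ be $1/K$ times the total $\zeta$-value of the first two kinds. Then $Y_1+Y_2\le Z_h$. Choices of the last two kinds are not in $A$.

Each choice of the third kind has the same image as a choice of $A$ at another vertex, so $\E[t_3]\le X_h$. Each choice covers $(h,x)$ with probability $1/K$, so Jensen's inequality gives $\E[e^{-t_2}]\ge e^{-Y_2}$. For $\sigma\in\Sigma_0$, let $M_\sigma$ be the total $m$-value of the choices of the first kind with image $\sigma$. These choices cover $(h,x)$ all together or not at all, depending only on $x(\sigma)$. With $\kappa=K/(K-1)$, we get
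\[\E[e^{-t_1}]=\prod_{\sigma\in\Sigma_0}\Big(1-\frac{1-e^{-M_\sigma}}K\Big)\ge\exp\Big(-\frac\kappa K\sum_{\sigma\in\Sigma_0}(1-e^{-M_\sigma})\Big)\ge e^{-\kappa Y_1}.\]
Here we used $1-s\ge e^{-\kappa s}$ for $0\le s\le1/K$, and then subadditivity of $1-e^{-s}$.

The variables $t_1$ and $t_2$ depend on disjoint coordinates of $x$, and $e^{-t}\ge e^{-t_1}e^{-t_2}-t_3$. Thus $\E_x[e^{-t(h,x)}]\ge e^{-\kappa Z_h}-X_h$. Finally, $e^{-\kappa Z}\ge e^{-Z}-(\kappa-1)Ze^{-Z}\ge e^{-Z}-(\kappa-1)$ for all $Z\ge0$. This proves \eqref{eq_edge}.

On an edge that is not light we use the trivial bound $\E_x[e^{-t(h,x)}]\ge e^{-Z_h}-1$. Averaging over all edges, the total error is at most $\eps/4+1/(K-1)+\eps/4\le\eps$.
\end{proof}

From now on we assume $T\ge\max(1,\ln(1/\eps))$, and take $K,\eta$ from the lemma.

\begin{cor}\label{cor_cover}
On a No instance, for every $Q\subseteq\Ch$, the sets $\{S_q\mid q\in Q\}$ leave at least an $e^{-|Q|/N}-\eps$ fraction of $\Omega$ uncovered.
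\end{cor}
\begin{proof}
If $|Q|>TN$, the bound is negative. Otherwise apply Lemma~\ref{lem_poisson} with $A=Q$, taking $m_p=\infty$ on $Q$ and $m_p=0$ elsewhere.
\end{proof}

\section{The Basic Reduction}\label{sec_red}

In this section we turn a label cover instance and a rational constant $\phi>0$ into a matroid median instance $\I_\phi$. All of our theorems follow from its two properties, Lemmas~\ref{lem_yes} and~\ref{lem_no}.

\subsection{Constructing $\I_\phi$}

There are three kinds of facilities:
\begin{itemize}
\item a \emph{hub} $b_p$ for each $p\in\Ch$;
\item a \emph{home} $\ell_{p,u}$ for each $p\in\Ch$ and $u\in V$;
\item a \emph{center} $c_{p,q}$ for each $p,q\in\Ch$.
\end{itemize}
The groups of the partition matroid are
\[H_v=\{b_p\mid p\text{ at }v\}\quad(v\in V),\qquad G_{p,u}=\{\ell_{p,u}\}\cup\{c_{p,q}\mid q\text{ at }u\}\quad(p\in\Ch,\ u\in V).\]
There are two kinds of clients:
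\begin{itemize}
\item a \emph{resident} of demand $\phi/N^2$ located at each home;
\item a \emph{coverage client} of demand $1/|\Omega|^2$ for each pair $(\omega,\omega')\in\Omega^2$.
\end{itemize}

The metric has two sides, and points on different sides are at distance $3$. The first side holds the centers and the coverage clients. Client $(\omega,\omega')$ is at distance $1$ from $c_{p,q}$ if $\omega\in S_p$ and $\omega'\in S_q$, and at distance $3$ otherwise. Any two centers, and any two coverage clients, are at distance $2$. The second side holds the hubs and the homes. We set $d(b_p,\ell_{p,u})=1$ for all $p,u$, and all other pairs on this side are at distance $2$.

This is a metric: distinct locations are at distance $1$, $2$ or $3$, and the ends of any path of two unit edges are within distance $2$. The instance has polynomial size. After scaling, the demands are polynomially bounded integers, so they can be replaced by co-located clients of unit demand.

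\subsection{Completeness}

\begin{lem}\label{lem_yes}
On a Yes instance, there is an independent set $S^*$ with exactly $N^2$ centers and $\cost_z(S^*)=1+\phi$ for all $z>0$.
\end{lem}
\begin{proof}
Let $A^*$ be the set of choices of a labeling that strongly satisfies every edge. Open $b_p$ for $p\in A^*$, open $c_{p,q}$ for $p,q\in A^*$, and open $\ell_{p,u}$ for all $p\notin A^*$ and $u\in V$. This set has one facility in each group. By Proposition~\ref{prop_cover}, every coverage client is at distance $1$ from it. Exactly $N^2$ homes are closed, and the hub of each is open, so the residents pay $\phi$ in total.
\end{proof}

\subsection{Soundness}

Let $S$ be a nonempty independent set, and let $A=\{p\mid b_p\in S\}$. For $p\in\Ch$, let $m_p=\frac1N|\{q\mid c_{p,q}\in S\}|$. The groups ensure that $|A|\le N$ and $m_p\le1$. We summarize $S$ by
\[\beta=\frac1N\sum_{p\in A}m_p\in[0,1],\qquad\gamma=\frac1N\sum_{p\notin A}m_p.\]
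Thus $S$ has $\beta N^2$ centers whose hub is open, and $\gamma N^2$ centers whose hub is closed.

\begin{lem}\label{lem_no}
The residents contribute at least $\phi(\beta+2^z\gamma)$ to $\cost_z(S)$. Moreover, on a No instance with $\gamma\le T-1$,
\[\cost_z(S)\ \ge\ 1+(3^z-1)\Big(e^{-\gamma-(1-e^{-\beta})}-2\eps\Big)+\phi(\beta+2^z\gamma).\]
\end{lem}
\begin{proof}
If $c_{p,q}\in S$ and $q$ is at $u$, then $\ell_{p,u}\notin S$. Distinct open centers close distinct homes in this way. The resident of $\ell_{p,u}$ is then at distance at least $1$ from $S$, and at distance at least $2$ if $p\notin A$. This proves the first statement.

Each coverage client is at distance $1$ or $3$ from $S$. It remains to show that at least an $e^{-\gamma-(1-e^{-\beta})}-2\eps$ fraction are at distance $3$. Fix $\omega\in\Omega$, and let
\[Q_\omega=\{q\mid c_{p,q}\in S\text{ for some $p$ with }\omega\in S_p\}.\]
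Then $|Q_\omega|\le N\,t(\omega)$, where $t(\omega)=\sum_{p:\,\omega\in S_p}m_p$. Client $(\omega,\omega')$ is at distance $1$ only if $\omega'\in S_q$ for some $q\in Q_\omega$. By Corollary~\ref{cor_cover}, at least an $e^{-t(\omega)}-\eps$ fraction of the clients with first coordinate $\omega$ are at distance $3$.

Now we average over $\omega$. Since $|A|+\sum_{p\notin A}m_p\le(1+\gamma)N\le TN$, Lemma~\ref{lem_poisson} gives
\[\E_\omega\big[e^{-t(\omega)}\big]\ge\exp\Big(-\frac1N\sum_{p\in A}(1-e^{-m_p})-\gamma\Big)-\eps.\]
As $|A|\le N$, we may pad the sum with zeros to have $N$ terms. Concavity then gives $\frac1N\sum_{p\in A}(1-e^{-m_p})\le1-e^{-\beta}$, which completes the proof.
\end{proof}

\section{Putting it all Together: Opening Costs and Knapsack Constraints}\label{sec_main}

We evaluate Lemma~\ref{lem_no} using two tangent-line bounds.

\begin{fact}\label{fact_tan}
For all $a,\lambda>0$ and all real $x$,
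\[ae^{-x}\ge\lambda\Big(1+\ln\frac a\lambda-x\Big)\qquad\text{and}\qquad ax-\lambda(1-e^{-x})\ge a\ln\frac\lambda a+a-\lambda.\]
\end{fact}

Both follow from $e^s\ge1+s$. In this section and the next, we fix $z=1$, $\phi=1/5$, $\eps=10^{-4}$ and $T=10$.

\begin{lem}[Gap]\label{lem_gap}
On a No instance, every nonempty independent set $S$ with $\nu N^2$ centers satisfies
\[\cost(S)+0.35\,\nu\ \ge\ 2.4558.\]
\end{lem}
\begin{proof}
We have $\nu=\beta+\gamma$. If $\gamma>9$, the residents alone pay more than $3$. Otherwise we apply Lemma~\ref{lem_no}, followed by the first bound of Fact~\ref{fact_tan} with $a=2$ and $\lambda=0.75$:
\begin{align*}
\cost(S)+0.35\,\nu
&\ge1+0.75\Big(1+\ln\frac83-\gamma-(1-e^{-\beta})\Big)+0.2(\beta+2\gamma)+0.35(\beta+\gamma)-4\eps\\
&=1+0.75\Big(1+\ln\frac83\Big)+\big[0.55\,\beta-0.75(1-e^{-\beta})\big]-4\eps.
\end{align*}
Note that $\gamma$ has cancelled. The first two terms sum to more than $2.48562$. By the second bound of Fact~\ref{fact_tan}, the bracket is at least $0.55\ln\frac{15}{11}-0.2>-0.02942$. The total is at least $2.4562-0.0004$.
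\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lmp}]
Give each center opening cost $0.35/N^2$, and let hubs and homes be free. On a Yes instance, Lemma~\ref{lem_yes} shows that a $(1.01,7/4)$-approximation returns a set with
\[f(S)+\cost(S)\le1.01\cdot0.35+\tfrac74\cdot1.2=2.4535.\]
On a No instance, $f(S)+\cost(S)\ge2.4558$ for every $S$, by Lemma~\ref{lem_gap}. So the algorithm distinguishes the two cases of Theorem~\ref{thm_feige}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_round}]
Use the opening costs of the previous proof. Minimize $1.01\sum_if_iy_i+\frac74D$ over the relaxation, and round the minimizer. On a Yes instance the minimum is at most $2.4535$, so $\E[f(S)+\cost(S)]\le2.4535$. By Markov's inequality, the rounded set has value below $2.4558$ with constant probability. On a No instance this never happens.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_knap}]
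Give weight $1$ to centers and $0$ to hubs and homes, and let $B=N^2$. On a Yes instance the optimum is at most $1.2$. On a No instance, Lemma~\ref{lem_gap} shows that every independent set of weight at most $1.01B$ satisfies
\begin{equation}\label{eq_knap}
\cost(S)\ge2.4558-0.3535=2.1023>\tfrac74\cdot1.2.\qedhere
\end{equation}
\end{proof}

\section{From a Knapsack Constraint to Outliers}\label{sec_out}

In this section we prove Theorem~\ref{thm_out}. The idea is to make every open center create one outlier. The center must also still close its home, so we relay that link through a pair of new facilities.

Let $\theta=10^{-4}/N^2$. We modify $\I_{1/5}$ in three steps.
\begin{enumerate}
\item For each $p\in\Ch$ and $u\in V$, add two \emph{relays} $r_{p,u}$ and $r'_{p,u}$. They are at distance $1$ from each other, and at distance $6/\theta$ from all other locations. This is still a metric. Replace $G_{p,u}$ by the two groups
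\[\{\ell_{p,u},\,r'_{p,u}\}\qquad\text{and}\qquad\{r_{p,u}\}\cup\{c_{p,q}\mid q\text{ at }u\}.\]
\item At each $r_{p,u}$, place a \emph{heavy} client of demand $3$ and an \emph{anchor} of demand $\theta$.
\item Split every client that is not heavy into $2\cdot10^4N^2$ co-located copies, which share its demand equally.
\end{enumerate}
The number of allowed outliers is $N^2$.

\begin{proof}[Proof of Theorem~\ref{thm_out}]
On a Yes instance, start from the set $S^*$ of Lemma~\ref{lem_yes}. For each pair $(p,u)$, open $r_{p,u}$ if $\ell_{p,u}$ is open. Otherwise open $r'_{p,u}$ and discard the heavy client at $r_{p,u}$. The result is independent and has $N^2$ outliers. The anchors pay $\theta N^2$, so the cost is $1.2001$.

On a No instance, consider a solution with at most $1.01N^2$ outliers and cost below $2.5$. Of each split client, at least a $1-10^{-4}$ fraction of the copies is served. Suppose that $c_{p,q}$ is open, with $q$ at $u$. Then $r_{p,u}$ is closed, which has two consequences.
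\begin{itemize}
\item The heavy client at $r_{p,u}$ is an outlier, since serving it would cost at least $3$.
\item The relay $r'_{p,u}$ is open, since otherwise the served copies of the anchor would pay at least $(\theta/2)(6/\theta)=3$. Hence $\ell_{p,u}$ is closed.
\end{itemize}
Let $S_0$ be the set of open facilities other than relays. It is nonempty, or the coverage clients would pay more than $2.5$. By the two consequences, $S_0$ has at most $1.01N^2$ centers and is independent in $\I_{1/5}$. The original clients are farther from the relays than from $S_0$. So by \eqref{eq_knap}, the solution costs at least
\[(1-10^{-4})\cdot2.1023>2.102>\tfrac74\cdot1.2001.\qedhere\]
\end{proof}

\section{Other Exponents, and Removing the Side Constraint}\label{sec_exp}

In this section we prove Theorem~\ref{thm_exp}. Let $\lambda=(3^z-1)/e$, so that $\rho_z=1+\lambda$. The first bound of Fact~\ref{fact_tan} gives $(3^z-1)e^{-x}\ge\lambda(2-x)$. Hence, on a No instance with $\gamma\le T-1$, Lemma~\ref{lem_no} yields
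\begin{equation}\label{eq_z}
\cost_z(S)\ \ge\ \rho_z+\lambda e^{-\beta}+\phi\beta-(\lambda-2^z\phi)\gamma-2\cdot3^z\eps.
\end{equation}
On a Yes instance the optimum is at most $1+\phi$. In each part below we choose $\phi$ first, then a sufficiently small $\eps$, and then a sufficiently large $T$.

\begin{proof}[Proof of Theorem~\ref{thm_exp}(1)]
Use the knapsack constraint of Theorem~\ref{thm_knap}, so that $\gamma\le1-\beta$. Take $\phi\le\lambda/2^z$. For $\beta\in[0,1]$ we have $e^{-\beta}-1+\beta\ge\beta^2/3$. Apart from its last term, the right side of \eqref{eq_z} is therefore at least
\[\rho_z+2^z\phi+\frac\lambda3\beta^2-(2^z-1)\phi\beta\ \ge\ \rho_z+2^z\phi-\frac{3(2^z-1)^2}{4\lambda}\,\phi^2.\]
For small $\phi$, this exceeds $\rho_z(1+\phi)$ provided that $2^z>\rho_z$.

The function $2^z-\rho_z$ vanishes at $z=0$. Its derivative, $2^z\ln2-3^z(\ln3)/e$, is positive at $0$ and changes sign once. At $z=2$ the function equals $3-8/e>0$. So it is positive on all of $(0,2]$.
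\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_exp}(2)]
Now there is no bound on $\gamma$, so we take $\phi\ge\lambda/2^z$. If $\gamma>T-1$, the residents pay more than $\phi(T-1)$, which we can make as large as we like. Otherwise we drop the $\gamma$-term from \eqref{eq_z} and apply the second bound of Fact~\ref{fact_tan} with $a=\phi$:
\[\cost_z(S)\ \ge\ \rho_z+\phi\Big(1+\ln\frac\lambda\phi\Big)-2\cdot3^z\eps.\]
For rational $\phi$ close enough to $\lambda/2^z$, and small $\eps$, this exceeds $\rho_z(1+\phi)$ provided that $z\ln2>\lambda$. The function $z\ln2-(3^z-1)/e$ is concave and vanishes at $0$. At $z=0.9$ it is more than $0.6238-0.6210>0$. So it is positive on all of $(0,0.9]$.
\end{proof}

\appendix

\section{A Constant-Factor Algorithm for the Problem of Theorem~\ref{thm_knap}}\label{app_upper}

The following is a consequence of the bundling and matching technique of Charikar and Li \cite{CL12}, and we claim no novelty for it. We include it to show that the threshold in Theorem~\ref{thm_knap} is finite.

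\begin{prop}\label{prop_upper}
For every $\delta>0$, there is a polynomial time algorithm for matroid median with one knapsack constraint that returns an independent set of weight at most $(1+\delta)B$ and cost at most $10(1+1/\delta)$ times the optimum.
\end{prop}
\begin{proof}
Solve the natural LP, with $y$ in the matroid polytope and of weight at most $B$. Split facilities into parallel copies so that each client $j$ is assigned to a set $F_j$ with $y(F_j)=1$. Let $D_j=\sum_{i\in F_j}y_id(i,j)$. Scan the clients in increasing order of $D_j$, and make $j$ a \emph{representative} if it is farther than $4D_j$ from all earlier representatives.

Suppose first that there are at least two representatives. For a representative $j$, let $R_j>4D_j$ be the distance to the nearest other one, and let $U_j=\{i\in F_j\mid d(i,j)<R_j/2\}$. These sets are disjoint, and Markov's inequality gives $1-y(U_j)\le2D_j/R_j<1/2$. Repeatedly match the two closest unmatched representatives.

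The vector $y$ satisfies $y(U_j)\le1$ for every representative, and $y(U_j\cup U_{j'})\ge1$ for every matched pair. These are integral bounds on a laminar family, so their intersection with the matroid polytope is integral \cite{FT88}. We can thus write $y$, in polynomial time, as a convex combination of independent sets that satisfy them. Let $S$ be drawn from this combination.

The set $S$ meets $U_j$ with probability $y(U_j)$, and this event contributes at most $D_j$ to $\E[d(j,S)]$. Moreover, either $j$ or its nearest representative belongs to a matched pair of length at most $R_j$. Both sets of that pair have radius less than $R_j/2$, so always $d(j,S)\le\frac52R_j$. Hence
\[\E[d(j,S)]\le D_j+\frac{2D_j}{R_j}\cdot\frac52R_j=6D_j.\]
If there is only one representative $j$, we impose $y(F_j)=1$ instead and get $\E[d(j,S)]\le D_j$. Every other client $j$ is within $4D_j$ of a representative $j'$ with $D_{j'}\le D_j$, so $\E[d(j,S)]\le10D_j$ for all clients.

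The expected weight of $S$ is at most $B$. So its weight is at most $(1+\delta)B$ with probability at least $\delta/(1+\delta)$. The cheapest such set in the combination costs at most $10(1+1/\delta)$ times the LP value.
\end{proof}

\end{document}
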